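\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,bm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Coalescing, sticky and diffusive limits of the SIP]{Coalescing, Sticky and Diffusive Limits of the Symmetric Inclusion Process on the Torus from Arbitrary Initial Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the symmetric inclusion process with $N$ particles and diffusion parameter $d$ on the one-dimensional torus of $L$ sites, in the time-scale $L^2/d$. Kim and Landim proved that finitely many condensates converge to coalescing Brownian motions when $N\asymp L$ and $dN^3\log N\to0$.

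We determine the limit of the mass distribution in the whole range of $d$ and from every initial configuration. It is transported by coalescing Brownian motions if $dL\to0$, by the sticky flow of Le Jan and Raimond if $dL\to\alpha\in(0,\infty)$, and by the heat flow if $dL\to\infty$. For $N=O(L)$ we also prove that the set of all occupied sites, together with its cardinality, converges to coalescing Brownian motions if and only if $dL\log N\to0$. In that case a single condensate forms in mean time $O(L^2/d)$, uniformly in the initial configuration.

The main difficulty is that the splitting of condensates can no longer be excluded. We balance it against merging by means of a Lyapunov function built from the gaps between occupied sites.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Symmetric Inclusion Process}

Let $\T_L:=\Z/L\Z$ and $\T:=\R/\Z$. Let $\Omega_N$ be the set of configurations $\eta\in\{0,1,\dots\}^{\T_L}$ with $\sum_x\eta_x=N$. Throughout, $L\to\infty$, while $N=N_L\ge1$ and $d=d_L>0$ depend on $L$. The symmetric inclusion process $\eta(t)$, sped up by $L^2/d$, has generator
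\begin{equation}\label{gen}
\mathcal Lf(\eta):=\frac{L^2}{d}\sum_{x\in\T_L}\sum_{y=x\pm1}\eta_x(d+\eta_y)\big(f(\eta-\delta^x+\delta^y)-f(\eta)\big),
\end{equation}
where $\delta^x$ consists of one particle at $x$. Its law from $\eta$ is $\PP_\eta$. With $a^{(m)}:=a(a+1)\cdots(a+m-1)$, the process is reversible for
\begin{equation}\label{mu}
\mu(\eta):=\prod_xw_{\eta_x},\qquad w_m:=\frac{d^{(m)}}{m!},\qquad\text{whose total mass is}\quad\mu(\Omega_N)=\frac{(dL)^{(N)}}{N!}.
\end{equation}
We observe the mass distribution, the set of occupied sites, their number, and the sum of the squared masses:
\[
\pi(\eta):=\frac1N\sum_x\eta_x\delta_{x/L},\quad\Xi(\eta):=\Big\{\frac xL:\eta_x>0\Big\},\quad K(\eta):=|\Xi(\eta)|,\quad Q(\eta):=\sum_x\frac{\eta_x^2}{N^2}.
\]
The first lies in the space $\mathcal P$ of probability measures on $\T$, with the weak topology. The second lies in the space $\mathcal K$ of nonempty closed subsets of $\T$, with the Hausdorff distance $d_H$. Both spaces are compact and metrizable. We abbreviate $\pi_t:=\pi(\eta(t))$ and $\Xi_t:=\Xi(\eta(t))$.

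The model goes back to \cite{GKR07}, and its condensation as $d\to0$ to \cite{GRV11}. The motion of condensates on a fixed graph was described in \cite{GRV13,BDG17}. For the thermodynamic limit $N/L\to\rho>0$, it was predicted in \cite{CCG14} that a spread-out configuration nucleates, coarsens, and ends in one condensate after a time of order $L^2/d$. Kim and Seo \cite{KS21} obtained the Brownian limit of one condensate. The closest result to ours is that of Kim and Landim \cite[Theorems 1.3, 1.6 and 1.9]{KL26}. They start from a fixed number of condensates, assume
\begin{equation}\label{KL}
N/L\to\rho>0,\qquad dN^3\log N\to0,
\end{equation}
and prove that the condensates of the trace process converge to coalescing Brownian motions. (Their clock differs from ours by the factor $N^2/L^2\to\rho^2$.)

Other results point to $dL\asymp1$ as a critical scale. There the stationary masses are asymptotically Poisson--Dirichlet \cite{JCG20}, and on the complete graph they evolve as a Poisson--Dirichlet diffusion \cite{CGG24}. At the corresponding scale on $\Z$, two particles converge to sticky Brownian motions, which gives the variance of the density field \cite{CGR20,ACR21}. For fixed $d$ the hydrodynamic equation is the heat equation \cite{OR15}, and equilibrium fluctuations remain Gaussian as long as $dL\to\infty$ \cite{Gab26}.

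In this paper we remove the restriction on the initial configuration, replace \eqref{KL} by necessary and sufficient conditions, and identify the limit of $\pi_t$ for all $d$.

\subsection{Coalescing and Sticky Flows}\label{flows}

All Brownian motions below have generator $\partial_u^2$. Let $\varphi_t(u)$, $u\in\T$, be the Arratia flow \cite{Arr79,LR04a}. Its paths $t\mapsto\varphi_t(u)$ are Brownian motions that are independent until they meet and coincide afterwards. We use the standard version in which, for each $t>0$, $\varphi_t$ is almost surely a right-continuous step function with finitely many jumps. Any given point is almost surely not a jump.

For $\alpha\in[0,\infty]$ we define semigroups $P_t^{\alpha,n}$ on $\T^n$. For $\alpha=0$ we take coalescing Brownian motions, and for $\alpha=\infty$ independent ones. Now let $0<\alpha<\infty$. Given a partition $\Pi$ of $\{1,\dots,n\}$ and a function $f$ on $\T^n$, let $f_\Pi$ be the function of $\bm y=(y_B)_{B\in\Pi}\in\T^\Pi$ obtained by setting $x_i=y_B$ for $i\in B$. Put
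\begin{equation}\label{form}
\begin{gathered}
p_\Pi:=\frac{\alpha^{|\Pi|}}{\alpha^{(n)}}\prod_{B\in\Pi}(|B|-1)!,\qquad\mathfrak m(f):=\sum_\Pi p_\Pi\int_{\T^\Pi}f_\Pi,\\
\mathcal E(f,g):=\sum_\Pi p_\Pi\int_{\T^\Pi}\nabla f_\Pi\cdot\nabla g_\Pi.
\end{gathered}
\end{equation}
Le Jan and Raimond \cite{LR04b} proved that $\mathcal E$, defined on smooth functions, is closable in $L^2(\mathfrak m)$, and that its semigroup has a Feller version $P_t^{\alpha,n}$. These semigroups are the $n$-point motions of a stochastic flow of kernels, the \emph{sticky flow}. Their parameter $\tau$ is $1/(1+\alpha)$.

For every $\alpha\in[0,\infty]$, transporting $\nu\in\mathcal P$ by the flow gives a Feller process $\nu_t^\alpha$ on $\mathcal P$. Its transition law is determined by
\begin{equation}\label{moments}
\E_\nu\big\langle(\nu_t^\alpha)^{\otimes n},f\big\rangle=\big\langle\nu^{\otimes n},P_t^{\alpha,n}f\big\rangle,\qquad n\ge1,\quad f\in C(\T^n).
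\end{equation}
Thus $\nu_t^0=\nu\circ\varphi_t^{-1}$, while $\nu_t^\infty$ solves the heat equation. For $\alpha<\infty$ and $t>0$, the measure $\nu_t^\alpha$ is almost surely purely atomic. As $t\to\infty$, $\E_\nu[(\nu_t^\alpha)^{\otimes2}]$ converges to a measure giving mass $1/(1+\alpha)$ to the diagonal \cite{LR04b}. Hence different values of $\alpha$ give different processes, whatever $\nu$ is.

\subsection{Convergence of the Mass Distribution}

Our first result requires no relation between $N$ and $L$. The symbol $\Rightarrow$ denotes convergence in law, with the Skorokhod topology on paths.

\begin{thm}\label{thm1}
Suppose that $N\to\infty$, $dL\to\alpha\in[0,\infty]$, and $\pi_0\to\nu$. Then $(\pi_s)_{s\ge0}\Rightarrow(\nu_s^\alpha)_{s\ge0}$ in $D([0,\infty);\mathcal P)$. If $\alpha<\infty$, then for each $t>0$, jointly with this convergence,
\begin{equation}\label{atoms}
Q(\eta(t))\Rightarrow\sum_{u\in\T}\nu_t^\alpha(\{u\})^2.
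\end{equation}
\end{thm}

In particular, the mass follows coalescing Brownian motions if and only if $dL\to0$. The limit \eqref{atoms} says that each atom of $\nu_t^\alpha$ is carried, up to $o(N)$ particles, by a single site. This is convergence in the weak atomic topology of \cite{EK94}.

\subsection{Convergence of the Occupied Sites}

The measure $\pi_t$ ignores groups of $o(N)$ particles, whereas the result of \cite{KL26} accounts for every particle. This stronger form of convergence has its own threshold.

\begin{thm}\label{thm2}
Suppose that $2\le N=O(L)$ and $(\Xi_0,\pi_0)\to(A,\nu)\in\mathcal K\times\mathcal P$. Put $A_s:=\varphi_s(A)$ and $\nu_s:=\nu\circ\varphi_s^{-1}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $dL\log N\to0$.
\item[(b)] For every $t>0$, in $D([0,\infty);\mathcal K\times\mathcal P)\times\mathbb N$,
\[
\big((\Xi_s,\pi_s)_{s\ge0},\,K(\eta(t))\big)\Rightarrow\big((A_s,\nu_s)_{s\ge0},\,|A_t|\big).
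\]
\end{enumerate}
\end{thm}

The set $A$ may be the whole torus. For the initial configurations of \cite{KL26} we obtain the following statement about the process itself, with no trace taken and no jumps suppressed. Label the particles, using any rule to decide which particle of a site performs a jump.

\begin{cor}\label{cor}
Suppose that $2\le N=O(L)$ and $dL\log N\to0$. Let $\eta(0)=\sum_{i=1}^kn_i\delta^{x_i}$, with $k$ fixed, arbitrary $n_i\ge1$, and $x_i/L\to u_i$. Fix $T>0$. There is a coupling in which the rescaled path of every particle started at $x_i$ differs from $\varphi_\cdot(u_i)$ by $o(1)$ in probability, uniformly over the particles and over $[0,T]$. Moreover, the mean time in $[0,T]$ during which two adjacent sites, or more than $k$ sites, are occupied tends to zero.
\end{cor}

Call $\eta$ \emph{isolated} if no two adjacent sites are occupied. Let $H_M$ be the first time at which $\eta(t)$ is isolated and has at most $M$ occupied sites. Let $\diam\eta<L$ be the length of the shortest arc of $\T_L$ containing all particles.

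\begin{thm}\label{thm3}
Suppose that $2\le N=O(L)$ and $dL\log N\to0$. There is a universal constant $C$ such that, for all large $L$, all $\eta\in\Omega_N$ and all $1\le M\le L$,
\[
\E_\eta[H_M]\le\frac{C\diam\eta}{ML}.
\]
\end{thm}

For $M=1$, and before the speed-up, this bounds the mean time of complete condensation by $CL^2/d$. By Theorem \ref{thm2} this order is attained whenever $|A|\ge2$, in agreement with the prediction of \cite{CCG14}.

\begin{rem}
In the thermodynamic limit, condition (a) reads $dN\log N\to0$. This is the condition under which the stationary law concentrates on one-site configurations \cite{KS21}. Thus the additional factor $N^2$ in \eqref{KL} is not needed for the continuum limit. We do not extend \cite[Theorem 1.6]{KL26}, which rules out every atypical jump of the trace process; our proof allows such jumps. We also leave open the behavior of $\Xi_t$ when $N\gg L$, and its limit when (a) fails.
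\end{rem}

The proofs of Theorems \ref{thm2} and \ref{thm3} use two estimates of different precision. Measure time so that a condensate jumps at rate one. When two condensates are close, new occupied sites are created at total rate $O(dN\log N)$, which is outweighed by a merging rate of order one. When all condensates are far apart, reversibility gives the much smaller rate $O(d\log N)$ per condensate. The sum of the squared gaps combines the two estimates. The separation into slow and fast jumps comes from \cite{GRV13}. The two-site and three-site excursions, and the birth--death chain that describes them, are those of \cite{KL26}.

For Theorem \ref{thm1} we reduce to finitely many particles and prove that their Dirichlet forms converge to \eqref{form}. Convergence of Dirichlet forms was used in \cite{ACR21} for the distance between two particles. Bounding such forms by moving a stack one particle at a time is also a known device; see \cite{BDG17,KSau24}.

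Section \ref{sec2} collects moment estimates valid for all parameters. Section \ref{sec3} contains the two local estimates. Theorems \ref{thm3}, \ref{thm2} and \ref{thm1} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}, respectively. Appendix \ref{secA} identifies the domain of the form \eqref{form}.

\section{Moment Estimates}\label{sec2}

We say that time is \emph{microscopic} when the generator is $\mathcal G:=L^{-2}\mathcal L$, and \emph{macroscopic} when it is $\mathcal L$. Under $\mathcal G$, a particle moves from $x$ to a neighbor $y$ by a \emph{slow} jump at rate $\eta_x$, and by a \emph{fast} jump at rate $\eta_x\eta_y/d$. Slow jumps have total rate $2N$. Fast jumps never fill an empty site and give no drift to linear functions of $\eta$.

Let $q_x:=\eta_x+\eta_{x+1}+2\eta_x\eta_{x+1}/d$ be the total jump rate across $\{x,x+1\}$, and let $\Delta$ be the discrete Laplacian. Then
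\begin{equation}\label{basic}
\mathcal G\eta_x=\Delta\eta_x,\qquad\mathcal G\eta_x^2=2\eta_x\Delta\eta_x+q_{x-1}+q_x.
\end{equation}

\begin{lem}\label{lem:qv}
For $\phi:\T_L\to\R$, let $\mathcal M_t$ be the martingale part of $\sum_x\phi_x\eta_x(t)$ in microscopic time. Then
\[
\E[\mathcal M_t^2]\le\sum_x(\phi_{x+1}-\phi_x)^2\,\E\Big[\eta_x(t)^2+4\int_0^t\eta_x(s)^2\,ds\Big].
\]
\end{lem}

\begin{proof}
We have $\langle\mathcal M\rangle_t=\int_0^t\sum_x(\phi_{x+1}-\phi_x)^2q_x\,ds$, and $q_x\le\mathcal G\eta_x^2+4\eta_x^2$ by \eqref{basic}.
\end{proof}

In macroscopic time, let $\phi\in C^2(\T)$ and $\Delta_L\phi(u):=L^2[\phi(u+\frac1L)+\phi(u-\frac1L)-2\phi(u)]$. The lemma shows that the martingale $\mathcal M_t^\phi:=\langle\pi_t-\pi_0,\phi\rangle-\int_0^t\langle\pi_s,\Delta_L\phi\rangle\,ds$ satisfies
\begin{equation}\label{mart}
\E\big[(\mathcal M_t^\phi)^2\big]\le\|\phi'\|_\infty^2\Big(L^{-2}+4\int_0^t\E Q(\eta(s))\,ds\Big).
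\end{equation}
Since $Q\le1$, for any compatible metric on $\mathcal P$ and any $\delta>0$,
\begin{equation}\label{aldous}
\lim_{t\to0}\limsup_{L\to\infty}\sup_\eta\sup_{s\le t}\PP_\eta\big(\dist(\pi_s,\pi_0)>\delta\big)=0.
\end{equation}
By the strong Markov property and Aldous' criterion \cite{Ald78}, $(\pi_t)$ is tight for every choice of $N$ and $d$. Its jumps vanish uniformly, so its limit points are continuous.

The next fact is the known consistency of the inclusion process \cite{CGR21}. It expresses that $\mathcal L$ commutes with the operator $f\mapsto\sum_x\eta_xf(\eta-\delta^x)$.

\begin{lem}\label{lem:sample}
Let $n\le N$. A uniform sample of $n$ particles of $\eta(t)$, without replacement, has the law at time $t$ of the $n$-particle process started from such a sample of $\eta(0)$.
\end{lem}

\begin{lem}\label{lem:two}
Let $D_t\in\T_L$ be the difference of the positions in the two-particle process, in macroscopic time. For $L\ge4$ and any initial state,
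\[
\int_0^t\PP(D_s=0)\,ds\le\frac{1+d}{1+dL}\,(t+1).
\]
\end{lem}

\begin{proof}
The chain $D$ jumps to each neighbor at rate $2L^2$, with an additional rate $2L^2/d$ from $\pm1$ to $0$. Let $h(0):=0$ and $h(r):=L^{-2}[r(L-r)-\frac{L-1}{1+d}]$ for $1\le r<L$. Then $0\le h\le1$, and the generator maps $h$ to $-4+4\frac{1+dL}{1+d}\one_{\{0\}}$. Apply Dynkin's formula.
\end{proof}

\section{Local Dynamics of the Condensates}\label{sec3}

From here to the end of Section \ref{sec5.2} we assume
\begin{equation}\label{eps}
1\le N=O(L),\qquad\kappa:=d(1+\log N),\qquad\varepsilon:=\kappa(N+L)\to0,
\end{equation}
and take $L$ large. For $2\le N=O(L)$ this is condition (a). \emph{Time is microscopic until the end of Section \ref{sec5.1}.} Constants $C$ do not depend on $L$, $N$, $d$ or the configuration.

\subsection{Relaxation and Excursions}

An occupied site is \emph{active} if it has an occupied neighbor. A \emph{component} is a maximal connected set of active sites. A \emph{round} for a given component lasts until a fast jump empties one of its sites, or a slow jump occurs anywhere.

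\begin{lem}\label{lem:relax}
\leavevmode
\begin{enumerate}
\item[(i)] A round has mean duration at most $\kappa$, and it ends with a slow jump with probability at most $2\varepsilon$.
\item[(ii)] Suppose that $\eta$ has $a$ active sites, and let $T_0$ be the first time the process is isolated. Then $\E_\eta T_0\le2\kappa a$. Up to time $T_0$, the mean number of slow jumps is at most $4\varepsilon a$, and the mean number of changes of the occupied set is at most $2a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f(0)=f(1)=0$ and $f(j+1)+f(j-1)-2f(j)=1/j$ for $j\ge1$. Then $0\le f(j)\le j(1+\log N)$ for $j\le N$. Let the component $I$ carry $m$ particles. Under fast jumps alone, and until a site of $I$ is emptied, $\sum_{x\in I}f(\eta_x)$ has drift
\[
d^{-1}\sum_{x\in I}(\eta_{x-1}+\eta_{x+1})\ge m/d.
\]
This sum stays in $[0,m(1+\log N)]$, so the mean duration is at most $\kappa$. Since slow jumps have rate $2N$, (i) follows.

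For (ii), run rounds successively until $T_0$. The number of active sites never increases at a fast jump, decreases when a fast jump empties a site, and increases by at most $3$ at a slow jump. Its mean change in a round is therefore at most $-1/2$, and the mean number of rounds is at most $2a$. This gives the first two bounds. If there are $J$ slow jumps, the occupied set changes at most $a+4J$ times.
\end{proof}

\begin{defn}
A slow jump to a site $z$ is \emph{regular} if neither neighbor of $z$ is active just before it, and \emph{irregular} otherwise. A regular jump lands on an empty site. It starts an \emph{excursion} with center $z$ and mass $m:=\eta_{z-1}+\eta_z+\eta_{z+1}$. The excursion is \emph{completed} when $\eta_z\in\{0,m\}$, which is immediate if $m=1$. It is \emph{interrupted} if, before that, a slow jump lands on a neighbor of an occupied site of $\{z-1,z,z+1\}$. Until one of these events it is \emph{ongoing}.
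\end{defn}

The occupied sites of an ongoing excursion form a component. Hence an interrupting jump is irregular; it starts within distance $3$ of $z$. During the excursion, $b=\eta_z$ moves up and down by one, each at rate $b(m-b)/d$. Let $u_m(b)$ be the mean time this chain needs to reach $\{0,m\}$. The function $u_m$ is concave, and the Green function of the simple random walk gives $u_m(1)=\frac dm\sum_{b=1}^{m-1}\frac1b$. Thus, for the uninterrupted chain started from $1$,
\begin{equation}\label{exc}
\PP(\text{it ends at }m)=\frac1m,\qquad u_m(1)\le\frac\kappa m,\qquad\max_bu_m(b)\le\kappa.
\end{equation}
An active site which does not belong to an ongoing excursion is called \emph{tangled}. Tangled sites are created only by irregular jumps, at most $7$ at a time.

\begin{lem}\label{lem:irr}
Start from an isolated configuration, and let $\tau$ be an integrable stopping time. Then the number $J$ of irregular jumps up to $\tau$, and the time spent in non-isolated configurations up to $\tau$, both have mean at most $C\varepsilon\,\E\tau$.
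\end{lem}

\begin{proof}
Let $Z_z:=\sum_y2^{-(\dist(y,z)-3)_+}\eta_y$, so that $\sum_zZ_z\le9N$. Summing over the ongoing excursions, put
\[
U:=\sum Z_z,\qquad\Psi:=\sum u_m(\eta_z)Z_z.
\]
Consider the term of $\Psi$ belonging to one excursion. The fast jumps of this excursion leave $Z_z$ unchanged and give the drift $-Z_z$. Other fast jumps give no drift. Slow jumps that do not interrupt it give a drift of at most $2\kappa Z_z$, and an interruption deletes the term. New excursions with center $z$ and mass $m$ start at rate at most $m$, and each adds $u_m(1)Z_z$. By \eqref{exc}, the drift of $\Psi$ is at most $-U/2+9\kappa N$. Since $\Psi\ge0$ starts at $0$,
\[
\E\int_0^\tau U\,dt\le18\varepsilon\,\E\tau.
\]
This bounds the mean time during which some excursion is ongoing. Interrupting jumps have rate at most $2U$, so their number $J'$ satisfies $\E J'\le36\varepsilon\,\E\tau$.

Whenever tangled sites exist, run rounds for tangled components, one after another. Let $\mathfrak r$ be the number of rounds started by time $\tau$; it is integrable because all rates are bounded. Let $J''$ be the number of these rounds that end with a slow jump. An irregular jump which interrupts no excursion requires a tangled site, so $J\le J'+J''$. Counting tangled sites gives $\mathfrak r\le J''+7J$. By Lemma \ref{lem:relax}(i), $\E J''\le2\varepsilon\,\E\mathfrak r$. Hence $\E\mathfrak r\le14\,\E J'$. This bounds $\E J$, and also the mean time with tangled sites, which is at most $\kappa\,\E\mathfrak r$.
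\end{proof}

\subsection{Two Test Functions}

Let $\Sigma$ be a nonempty finite subset of $\R/L\Z$. Its \emph{gaps} are the lengths $\ell_1,\dots,\ell_{|\Sigma|}$ of the arcs between consecutive points. Define
\[
S(\Sigma):=L^{-2}\sum_i\ell_i^2\le1.
\]
Next fix a point $x_0$, a number $\delta\in(0,1/4)$, and a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,\delta]$ and to $1$ on $[2\delta,\infty)$. Let $D^\pm\in[0,L)$ be the distances from $x_0$ to $\Sigma$ in the two directions, and define
\[
G(\Sigma):=\chi(D^-/L)\,\chi(D^+/L).
\]
Thus $G=0$ if $\dist(x_0,\Sigma)\le\delta L$, and $G=1$ if $\dist(x_0,\Sigma)\ge2\delta L$. Constants in estimates on $G$ may depend on $\chi$. For $F\in\{S,G\}$, $F(\eta)$ denotes the value of $F$ on the occupied set. We use two properties of both functions.
\begin{enumerate}
\item[(F1)] If $\Sigma$ and $\Sigma'$ agree outside an arc of length $10$ which both of them meet, then $|F(\Sigma)-F(\Sigma')|\le C/L$.
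\item[(F2)] For $\Sigma\subset\T_L$, the sum of $|F(\Sigma')-F(\Sigma)|$ over all $\Sigma'$ obtained by moving one point to an adjacent site outside $\Sigma$ is at most $C/L$.
\end{enumerate}
For $S$ these follow from $\sum_i\ell_i=L$. For $G$ they hold because only the nearest point on each side matters, and $G$ vanishes when a point is near $x_0$.

An isolated configuration is \emph{sparse} if all its gaps are at least $12$, and \emph{crowded} otherwise.

\subsection{Crowded Configurations}

\begin{lem}\label{lem:crowded}
Let $\eta$ be crowded. Let $\tau$ be the first time $t\ge1$ at which the process is isolated, and put $\eta':=\eta(\tau)$. Then $\E\tau\le2$, and for a universal $p>0$ and $F\in\{S,G\}$,
\[
\E[K(\eta)-K(\eta')]\ge p,\qquad\E|F(\eta')-F(\eta)|\le\frac CL\,\E[K(\eta)-K(\eta')].
\]
\end{lem}

\begin{proof}
The time $\tau$ is integrable, since the chain is finite and irreducible. Lemma \ref{lem:irr} gives $\E\tau\le1+C\varepsilon\,\E\tau$. Hence $\E\tau\le2$ and $\E J\le C\varepsilon$.

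At the start of each excursion, sample its whole uninterrupted course. Call the set of sites it would occupy at completion its \emph{outcome}. Let $\Sigma_t$ be the occupied set, with the sites of each ongoing excursion replaced by its outcome. It is a subset of the occupied set, with equality at isolated times. It changes in three ways.
\begin{itemize}
\item \emph{Steps.} An excursion starts with just one neighbor of $z$ occupied, and its outcome is $\{z\}$. A point then moves to an adjacent site. By \eqref{exc}, each such move has rate $1$ when the corresponding jump is regular, and rate $0$ otherwise.
\item \emph{Reductions.} Either an excursion starts with both neighbors of $z$ occupied and has a one-point outcome, or a fast jump empties a tangled site. Then $|\Sigma_t|$ decreases by one. By \eqref{exc}, the first event has rate at least $1$ when $z\pm1$ are both occupied and inactive.
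\item \emph{Irregular jumps.} These change $\Sigma_t$ only within distance $3$ of the target.
\end{itemize}
Let $R$ be the number of reductions up to $\tau$. Using (F2) for steps and (F1) for the other changes, we get
\begin{equation}\label{count}
K(\eta')\le K(\eta)-R+7J,\qquad\E|F(\eta')-F(\eta)|\le\frac CL\,\E[\tau+R+J].
\end{equation}

It remains to bound $\E R$ from below. Follow a gap of $\Sigma_t$ which is initially at most $11$, until the first reduction or irregular jump. The gap increases at rate at most $2$. Whenever the configuration is isolated, a favorable event occurs at rate at least $1$. This event is a decrease of the gap if the gap is at least $3$, and a reduction if it equals $2$.

We may therefore couple the process with two independent Poisson processes. The first has rate $2$ and contains all increases. The second has rate $1$, is run on the clock of time spent in isolated configurations, and consists of favorable events. With a universal probability $4p>0$, the first has no point in $[0,1]$ and the second has at least ten points in $[0,1/2]$. In that case a reduction occurs by time $1$, unless there is an irregular jump or the non-isolated time exceeds $1/2$. By Lemma \ref{lem:irr}, $\E R\ge4p-C\varepsilon\ge2p$. Now \eqref{count} gives $\E[K(\eta)-K(\eta')]\ge\E R/2\ge p$, and both claims follow.
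\end{proof}

\subsection{Sparse Configurations}

Consider first the process $\zeta(t)$ on $\Z$, with the same rates, started from $m\delta^0$ where $m\le N$. Call it \emph{intact} when it occupies one site. Let $Y(t)$ be the site it occupied when it was last intact, and let $W(t)$ be its center of mass. Let $\vartheta$ be the first time that $\diam\zeta\ge4$ or that some particle is at distance $5$ from $Y$.

\begin{lem}\label{lem:single}
\leavevmode
\begin{enumerate}
\item[(i)] For all $t$ and $j$, $\PP\big(K(\zeta(t))=j,\ \diam\zeta(t)\le3\big)\le C\kappa^{j-1}$.
\item[(ii)] $\PP(\vartheta\le1)\le C\kappa$.
\item[(iii)] $W$ is a martingale with $\E W(1)^2\le2$, and $Y$ makes at most $2$ jumps on average in $[0,1]$. For every stopping time $\sigma\le1\wedge\vartheta$, possibly depending also on processes independent of $\zeta$,
\[
\E W(\sigma)^2\ge2\,\E\sigma-C\kappa-\PP(\zeta(\sigma)\text{ is not intact}).
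\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply reversibility and sum over translations. The probability that $\zeta(t)$ is a translate of a given configuration $\xi$ is then at most $\mu(\xi)/w_m$. For $1\le i\le N$ we have $d/i\le w_i\le e^\kappa d/i$. The largest stack of $\xi$ has at least $m/4$ particles, so its weight is at most $Cw_m$. Summing over the size of each other stack gives a factor $\sum_{i=1}^Nw_i\le C\kappa$.

(ii) The diameter passes from $2$ to $3$ only by an outward slow jump. By (i), the mean number of such jumps in $[0,1]$ from configurations with three occupied sites is at most $CN\kappa^2\le C\kappa$.

From a configuration with two occupied sites, a stack of size $m'$ makes such a jump at rate $m'$, and this starts an excursion. By \eqref{exc}, the excursion returns to its starting configuration before any further slow jump, except with probability at most $(1+2N\kappa)/m'\le2/m'$. By (i), the mean number of exceptions in $[0,1]$ is at most $C\kappa$. Hence the diameter reaches $4$ by time $1$ with probability at most $C\kappa$.

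Let $O(t)$ be the fraction of particles at distance at least $2$ from $Y(t)$. It vanishes when $\zeta$ is intact, and also just after the next jump. While $\zeta$ is not intact, $O$ is a linear function of $\zeta$ with drift at most $1$, and resetting $Y$ can only decrease it. Therefore, by (i),
\[
\E\,O(1\wedge\vartheta)\le\E\int_0^{1\wedge\vartheta}\one\{\zeta(t)\text{ is not intact}\}\,dt\le C\kappa.
\]
If $\vartheta\le1$ and $\diam\zeta(\vartheta)\le3$, then $O(\vartheta)=1$. This proves (ii).

(iii) By \eqref{basic}, $W$ is a martingale with $\langle W\rangle_t=m^{-2}\int_0^t\sum_xq_x\,ds$. Summing the second identity of \eqref{basic} over $x$ gives, for any bounded stopping time $\sigma$,
\[
\E W(\sigma)^2=\E\int_0^\sigma m^{-2}\sum_x(\zeta_{x+1}-\zeta_x)^2\,dt-\frac12\,\E\Big[1-m^{-2}\sum_x\zeta_x(\sigma)^2\Big].
\]
The integrand is at most $2$, and equals $2$ when $\zeta$ is intact. Together with (i), this gives both bounds on $W$. Finally, $W=Y$ at each jump time of $Y$. So $W$ changes by at least $1$ between consecutive such times, and their mean number in $[0,1]$ is at most $\E W(1)^2$.
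\end{proof}

\begin{lem}\label{lem:sparse}
Let $\eta$ be sparse, with $K:=K(\eta)$. There is a stopping time $\sigma\le1$ with the following properties. Let $\tau$ be the first time $t\ge\sigma$ at which the process is isolated, and put $\eta':=\eta(\tau)$. Then $\E\tau\le2$, and
\begin{gather}
\PP(\sigma=1)+\PP(\eta'\text{ is crowded})\ge\tfrac12,\qquad\E K(\eta')\le K+C\kappa K,\label{sp1}\\
\E S(\eta')-S(\eta)\ge\frac{4K}{L^2}\,\PP(\sigma=1)\,\one\{K\ge2\}-\frac{C\kappa K}L,\label{sp2}\\
|\E G(\eta')-G(\eta)|\le\frac C{L^2}+\frac{C\kappa K}L.\label{sp3}
\end{gather}
\end{lem}

\begin{proof}
Lift the $K$ stacks to $\Z$ in cyclic order, and let them evolve as independent processes $\zeta_a$, with associated $Y_a$, $W_a$ and $\vartheta_a$. Indices are cyclic, with $Y_{K+1}:=Y_1+L$ and $W_{K+1}:=W_1+L$. Let $\sigma$ be the minimum of $1$, of all the $\vartheta_a$, and of the first time that $Y_{a+1}-Y_a<12$ for some $a$. Before $\sigma$, different groups are at distance at least $4$. Hence the projection of $\sum_a\zeta_a$ to $\T_L$ is the inclusion process up to and including time $\sigma$, and $\sigma$ is a stopping time of that process.

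We claim that
\begin{equation}\label{intact}
\PP(\zeta_a(\sigma)\text{ is not intact})\le C\kappa.
\end{equation}
For $K=1$ this is immediate from Lemma \ref{lem:single}(i) and (ii). For $K\ge2$, define $\sigma_a$ like $\sigma$, but omit all conditions involving $\zeta_a$. Let $\mathcal T_a$ consist of $\sigma_a$ and the jump times of $Y_{a\pm1}$ in $[0,1]$. This set is independent of $\zeta_a$ and has mean size at most $5$. At a jump time of $Y_a$, the process $\zeta_a$ is intact. So if $\vartheta_a>1$ and $\zeta_a(\sigma)$ is not intact, then $\sigma\in\mathcal T_a$. Conditioning on $\mathcal T_a$ and using Lemma \ref{lem:single}(i) and (ii) proves \eqref{intact}.

The mean number of groups that are not intact at $\sigma$ is thus at most $C\kappa K\le C\varepsilon$. If there are none and $\sigma<1$, then $\tau=\sigma$ and $\eta'$ is crowded. This gives the first part of \eqref{sp1}. Each non-intact group has diameter at most $4$ at time $\sigma$. So Lemma \ref{lem:relax}(ii) gives $\E\tau\le2$ and the second part of \eqref{sp1}. With (F1) it also gives
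\[
\E\big|F(\eta')-F(\{W_a(\sigma)\}_a)\big|\le C\kappa K/L,\qquad F\in\{S,G\}.
\]

Let $\Delta_a:=W_a(\sigma)-W_a(0)$. These variables are centered and orthogonal. By Lemma \ref{lem:single}(iii) and \eqref{intact},
\[
2\,\PP(\sigma=1)-C\kappa\le\E\Delta_a^2\le2.
\]
For $K\ge2$ we have $\E S(\{W_a(\sigma)\}_a)-S(\eta)=2L^{-2}\sum_a\E\Delta_a^2$, and for $K=1$ the left side is zero. This proves \eqref{sp2}.

For \eqref{sp3}, choose $a$ and a lift of $x_0$ with $W_a(0)\le x_0<W_{a+1}(0)$. Unless $|\Delta_a|$ or $|\Delta_{a+1}|$ exceeds $\delta L$, which has probability at most $C/L^2$, we have
\[
G(\{W_b(\sigma)\}_b)=\chi\Big(\frac{x_0-W_a(\sigma)}L\Big)\,\chi\Big(\frac{W_{a+1}(\sigma)-x_0}L\Big).
\]
By Taylor's formula, the mean of the right side is $G(\eta)+O(L^{-2})$.
\end{proof}

\section{Lyapunov Function and Proof of Theorem \ref{thm3}}\label{sec4}

Let $T_0$ be the first time the process is isolated. Given $T_j$, put $\xi_j:=\eta(T_j)$ and $K_j:=K(\xi_j)$. Let $T_{j+1}-T_j$ be the time $\tau$ of Lemma \ref{lem:crowded} or Lemma \ref{lem:sparse}, according as $\xi_j$ is crowded or sparse. Write $\E_j$ and $\PP_j$ for conditioning on the past at time $T_j$. On isolated configurations define
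\[
V(\xi):=1-S(\xi)+\frac\beta L\big(K(\xi)-1\big)+\frac4L\,\one\{\xi\text{ is sparse and }K(\xi)\ge2\}.
\]

\begin{lem}\label{lem:lyap}
There is a universal $\beta$ such that, for large $L$, we have $0\le V(\xi)\le C\diam\xi/L$ and
\[
\E_jV(\xi_{j+1})-V(\xi_j)\le\begin{cases}-K_j/L^2&\text{if }K_j\ge2,\\1/L^2&\text{if }K_j=1.\end{cases}
\]
\end{lem}

\begin{proof}
The largest gap is $L-\diam\xi$, and $K(\xi)-1\le\diam\xi$. This gives the bounds on $V$.

Let $C_1$ be the constant of Lemma \ref{lem:crowded} for $F=S$, and take $\beta:=C_1+5/p$. If $\xi_j$ is crowded, the drift is at most
\[
\frac{C_1-\beta}L\,\E_j[K_j-K_{j+1}]+\frac4L\le-\frac1L\le-\frac{K_j}{L^2}.
\]
If $\xi_j$ is sparse and $K_j\ge2$, use \eqref{sp1}, \eqref{sp2} and $K_j\le L$. The drift is at most
\[
-\frac{4K_j}{L^2}\,\PP_j(\sigma=1)-\frac4L\,\PP_j(\xi_{j+1}\text{ is crowded})+\frac{C\kappa K_j}L\le-(2-C\varepsilon)\frac{K_j}{L^2}.
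\]
If $K_j=1$, the same estimates bound the drift by $C\kappa/L\le C\varepsilon/L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The configuration $\eta$ has at most $2\diam\eta$ active sites. Only slow jumps can increase the diameter, by one at a time. So Lemma \ref{lem:relax}(ii) gives $\E T_0\le4\kappa\diam\eta$ and $\E\diam\xi_0\le2\diam\eta$.

Let $\mathfrak n$ be the first $j$ with $K_j\le M$. By Lemma \ref{lem:lyap} and optional stopping,
\[
M\,\E\mathfrak n\le L^2\,\E V(\xi_0)\le CL\diam\eta.
\]
Therefore $\E H_M\le\E T_0+2\,\E\mathfrak n\le CL\diam\eta/M$ in microscopic time. Divide by $L^2$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

\subsection{Tightness of the Occupied Set}\label{sec5.1}

Put $t_L:=L^{17/10}$.

\begin{lem}\label{lem:short}
For every $\delta>0$, $\sup_\eta\PP_\eta\big(\sup_{s\le t_L}d_H(\Xi_s,\Xi_0)>\delta\big)\to0$.
\end{lem}

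\begin{proof}
Fix $u\in\T$, and put $\lambda:=L^{1/10}$ and $r:=L/\lambda$. Let $\phi_x:=\exp\{-\lambda\sin^2(\pi(x/L-u))\}$ and $Z_s:=\sum_x\phi_x\eta_x(s)$. We have $|\phi_{x+1}-\phi_x|\le C\phi_x/r$ and $|\Delta\phi_x|\le C\phi_x/r^2$. Lemma \ref{lem:qv} and Doob's inequality yield
\[
\E\sup_{s\le t_L}(Z_s-Z_0)^2\le C\Big(\frac{t_L}{r^2}+\frac{t_L^2}{r^4}\Big)\sup_{s\le t_L}\E Z_s^2.
\]
Since $t_L\ll r^2$, it follows that $\sup_{s\le t_L}|Z_s/Z_0-1|\to0$ in probability, uniformly in $\eta$.

The quantity $-\lambda^{-1}\log Z_s$ differs from $\sin^2(\pi\dist(u,\Xi_s))$ by at most $\lambda^{-1}\log N\to0$. Hence $\dist(u,\Xi_s)$ varies by $o(1)$ on $[0,t_L]$, in probability. Apply this to each $u$ in a fine finite subset of $\T$.
\end{proof}

\begin{lem}\label{lem:tight}
For every $\delta>0$,
\[
\lim_{t\to0}\limsup_{L\to\infty}\sup_\eta\sup_{s\le tL^2}\PP_\eta\big(d_H(\Xi_s,\Xi_0)>\delta\big)=0.
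\]
\end{lem}

\begin{proof}
Let $t\le1$. By Theorem \ref{thm3}, $H_{\lfloor\sqrt L\rfloor}$ has microscopic mean $O(L^{3/2})=o(t_L)$. By Lemma \ref{lem:short} and the strong Markov property, we may therefore assume that $\eta$ is isolated and $K_0\le\sqrt L$.

Let $\mathfrak j$ be the first $j$ with $T_j\ge s$. The time $T_{\mathfrak j}$ is at most the first time after $s+1$ at which the process is isolated. So $\E[T_{\mathfrak j}-s]\le2$ by Lemma \ref{lem:relax}(ii). By Lemma \ref{lem:short} applied at time $s$, it suffices to estimate $d_H(\Xi(\xi_{\mathfrak j}),\Xi_0)$.

Let $I_j:=\one\{T_{j+1}-T_j\ge1\}$. We have $I_j=1$ if $\xi_j$ is crowded, so \eqref{sp1} gives $\E_j[I_j+I_{j+1}]\ge1/2$ in all cases. Since $\sum_{j\le\mathfrak j}I_j\le s+2$, we get $\E\mathfrak j\le4(s+2)$. Lemma \ref{lem:lyap} now gives
\[
\E\sum_{j<\mathfrak j}K_j\le L^2V(\eta)+2\,\E\mathfrak j\le CL^2.
\]
Telescoping $K_j$ and using \eqref{sp1}, we deduce
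\[
\E\sum_{j<\mathfrak j}(K_j-K_{j+1})\,\one\{\xi_j\text{ is crowded}\}\le\sqrt L+C\kappa L^2.
\]
Summing the estimates on $G$ in Lemmas \ref{lem:crowded} and \ref{lem:sparse}, we obtain
\[
|\E G(\xi_{\mathfrak j})-G(\eta)|\le C\big(t+L^{-1/2}+\kappa L\big)=Ct+o(1).
\]
Put $u:=x_0/L$. If $\dist(u,\Xi_0)\le\delta$, then $G(\eta)=0$, so $\dist(u,\Xi(\xi_{\mathfrak j}))\ge2\delta$ has probability at most $Ct+o(1)$. If $\dist(u,\Xi_0)\ge2\delta$, then $G(\eta)=1$, and the same bound holds for the event $\dist(u,\Xi(\xi_{\mathfrak j}))\le\delta$. A union bound over a finite $\delta$-dense set of points $u$ shows that $d_H(\Xi(\xi_{\mathfrak j}),\Xi_0)>3\delta$ has probability at most $C_\delta t+o(1)$.
\end{proof}

\subsection{Sufficiency}\label{sec5.2}

We return to macroscopic time. By \eqref{aldous}, Lemma \ref{lem:tight} and Aldous' criterion, $X^L_s:=(\Xi_s,\pi_s)$ is tight. Its limit points are continuous, since its jumps vanish uniformly.

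\begin{proof}[Proof of (a)$\Rightarrow$(b)]
We prove (b) under \eqref{eps}, with $K(\eta(t))$ replaced by $K(\eta(t'_L))$ for an arbitrary sequence $t'_L\to t>0$.

\smallskip\noindent\emph{One point.} Suppose that $|A|=1$. Then $H_1\to0$ in probability by Theorem \ref{thm3}; if $N=1$ this is trivial. Stationarity, translation invariance and \eqref{mu} give, for every $s$,
\[
\PP_{N\delta^x}\big(K(\eta(s))\ge2\big)\le\frac{\mu(\Omega_N)-Lw_N}{Lw_N}=\prod_{i=1}^{N-1}\frac{i+dL}{i+d}-1\le e^{\kappa L}-1\to0.
\]
Hence $K(\eta(t'_L))=1$ with probability tending to one, for every choice of $t'_L\to t>0$. Every limit point of $X^L$ therefore has the form $(\{B_s\},\delta_{B_s})$ with $B$ continuous. The martingales $\mathcal M^\phi$ are uniformly bounded on bounded time intervals. So $\phi(B_s)-\int_0^s\phi''(B_r)\,dr$ is a martingale for all $\phi\in C^2(\T)$, and $B$ is a Brownian motion.

\smallskip\noindent\emph{Finitely many points.} We use induction on $k=|A|$. Group the particles according to the nearest point of $A$, and let the $k$ groups evolve as independent inclusion processes. Their sum is the inclusion process until the first time $\tau^L$ at which particles of different groups are adjacent.

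Each group satisfies \eqref{eps}. By the one-point case and Skorokhod's representation, we may assume that their occupied sets converge locally uniformly to independent Brownian motions. Let $\tau$ be the first meeting time of these motions. Exactly two of them meet at $\tau$, and they cross immediately afterwards. Particles cannot cross without being adjacent, so $\tau^L\to\tau$.

At time $\tau^L$, the occupied set converges to a set of $k-1$ points, and the mass distribution converges as well. The strong Markov property and the induction hypothesis give the convergence of $X^L$. The convergence of $K(\eta(t'_L))$ follows from the one-point case on $\{t<\tau\}$, and from the induction hypothesis on $\{t>\tau\}$. The event $\{\tau=t\}$ is null.

\smallskip\noindent\emph{General $A$.} First, the finite-dimensional laws of $(A_s,\nu_s)$ depend continuously on $(A,\nu)$. To see this, fix $s>0$. Only countably many points of $A$ fail to be two-sided accumulation points of $A$, and $\nu$ has countably many atoms. Almost surely none of these points is a jump of $\varphi_s$. Then any interval of constancy of $\varphi_s$ whose closure meets $A$ also meets $A$ in its interior. Hence $\varphi_s(A')=\varphi_s(A)$ for all $A'$ close to $A$. Also $\nu'\circ\varphi_s^{-1}\to\nu\circ\varphi_s^{-1}$ as $\nu'\to\nu$.

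Now pass to a subsequence along which $(X^L,K(\eta(t'_L)),(H_M)_{M\ge1})$ converges in law to some $(X,\mathsf k,(h_M)_{M\ge1})$, where $\mathsf k=\infty$ is allowed. By Theorem \ref{thm3}, $\E h_M\le C/M$. The set component of $X_{h_M}$ has at most $M$ points. Apply the finite case at time $H_M$. It shows that $X_{h_M+\cdot}$ has the law of the image of $X_{h_M}$ under an independent Arratia flow. It also shows that, on $\{h_M<t\}$, $\mathsf k$ is the cardinality of the set component of $X_t$. Let $M\to\infty$, using the continuity of $X$ and the continuous dependence just proved. This identifies the law of $(X,\mathsf k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $B_i:=\varphi_\cdot(u_i)$. By Skorokhod's representation, we may assume that $\Xi_s$ is within $\gamma_L\to0$ of $\{B_1(s),\dots,B_k(s)\}$ for all $s\le T$, and that $\dist(x_i/L,u_i)\le\gamma_L$.

Given $t\le T$, link two indices if their motions come within $2\gamma_L+1/L$ of each other during $[0,t]$. A particle started at $x_i$ moves by steps of size $1/L$. So at time $t$ it is within $\gamma_L$ of some $B_j(t)$, where $j$ is joined to $i$ by fewer than $k$ links. Two motions coincide after they meet. By continuity and compactness, linked motions are therefore within $o(1)$ of each other at time $t$, uniformly in $t\le T$. This proves the first claim.

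For fixed $t>0$, both $\Xi_t$ and its cardinality converge. So, with probability tending to one, $\eta(t)$ is isolated and has at most $k$ occupied sites. The second claim follows by dominated convergence.
\end{proof}

\subsection{Necessity}

\begin{lem}\label{lem:nec}
Let $N\ge2$, $d\le1$ and $L\ge12$. Then
\[
u_0:=\int_0^\infty e^{-s}\,\PP_{N\delta^0}\big(K(\eta(s))=1\big)\,ds\le\Big(1+\frac{dL\log N}{16}\Big)^{-1}.
\]
\end{lem}

\begin{proof}
Let $u$ solve $(1-\mathcal L)u=\one\{K=1\}$. It is translation invariant and equals $u_0$ on $\{K=1\}$. Multiplying the equation by $u$ and integrating gives
\begin{equation}\label{energy}
Lw_Nu_0=\mu(u^2)+\sum_ec_e(\nabla_eu)^2,
\end{equation}
where $e$ runs over the edges of the chain. Suppose that $e$ moves a particle between two sites holding $a$ and $b$ other particles. Then $c_e$ is $L^2d^{-1}(a+1)w_{a+1}(b+1)w_{b+1}$ times the weights of the remaining sites. Note that $iw_i\ge d$ for $i\ge1$, and that $w_i$ is nonincreasing because $d\le1$.

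Let $\ell:=\lfloor L/3\rfloor$. For $1\le j\le N/2$ and $0\le r\le\ell$, put $f_j(r):=u((N-j)\delta^x+j\delta^{x+r})$, which does not depend on $x$. For $r\ge1$ these configurations are distinct, and each has weight at least $dw_N/j$.

Join the configurations with indices $r$ and $r+1$ by moving the $j$ particles one at a time. For $r\ge1$ these paths are edge-disjoint, and each edge has $c_e\ge L^2dw_N$. For $r=0$, an edge is shared by at most $N/2$ values of $j$, and it has $c_e\ge L^2Nw_N/2$. So \eqref{energy} and the Cauchy--Schwarz inequality give
\[
u_0\ge u_0^2+\sum_{j\le N/2}\frac dj\Big[\sum_{r=1}^\ell f_j(r)^2+L^2\sum_{r=0}^{\ell-1}\big(f_j(r+1)-f_j(r)\big)^2\Big].
\]
Since $f_j(0)=u_0$, the bracket is at least $\ell u_0^2/2\ge Lu_0^2/8$. Finally, $\sum_{j\le N/2}1/j\ge\frac12\log N$.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(a)]
By (b), $\PP(K(\eta(1))=1)\to\PP(|A_1|=1)>0$. The limit set remains a single point once it is one. So (b) also gives $\PP(K(\eta(1))=1,\ K(\eta(1+s))\ge2)\to0$ for each $s>0$. By the Markov property, $\PP_{N\delta^0}(K(\eta(s))=1)\to1$ for each $s>0$.

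If $d>1$, Lemmas \ref{lem:sample} and \ref{lem:two} bound the integral of this probability over $[0,1]$ by $4/L$. Hence $d\le1$ for large $L$. Since $u_0\to1$, Lemma \ref{lem:nec} gives (a).
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec6}

Fix $n$. Label $n$ particles by letting particle $i$ jump from $x_i$ to $y=x_i\pm1$ at rate $L^2(1+\eta_y/d)$. Let $\mathcal L_n$ and $P_t^L$ be the generator and the semigroup of this chain on $\T_L^n$. Functions on $\T^n$ are viewed as functions on $\T_L^n$ through $\bm x\mapsto\bm x/L$. Constants may now depend on $n$ and $\alpha$.

\begin{prop}\label{prop:n}
Suppose that $dL\to\alpha<\infty$, and let $t>0$. For every symmetric $f\in C(\T^n)$,
\begin{equation}\label{npoint}
\max_{\T_L^n}\big|P_t^Lf-P_t^{\alpha,n}f\big|\to0.
\end{equation}
Moreover, for $n=2$,
\begin{equation}\label{near}
\lim_{\delta\to0}\limsup_{L\to\infty}\max_{\bm x}\PP_{\bm x}\big(0<\dist(D_t,0)\le\delta L\big)=0.
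\end{equation}
\end{prop}

Suppose first that $\alpha=0$. Then \eqref{eps} holds with $N=n$, so Section \ref{sec5.2} applies along every sequence of starting points with $\bm x/L$ convergent. A continuous symmetric function is a continuous function of the empirical measure, so \eqref{npoint} follows by compactness. The convergence of $K(\eta(t))$ gives \eqref{near}, because two coalescing motions are at a distance in $(0,\delta]$ at time $t$ with probability at most $C_t\delta$.

In the next two subsections we assume that $\alpha_L:=dL\to\alpha\in(0,\infty)$.

\subsection{The Discrete Dirichlet Form}

The labeled chain is reversible for the probability measure $\mathfrak m_L(\bm x):=\prod_zd^{(\eta_z)}/\alpha_L^{(n)}$. Let $p_\Pi^L$ be $p_\Pi$ with $\alpha$ replaced by $\alpha_L$. The number $d^{(m)}$ is the sum of $\prod_Bd\,(|B|-1)!$ over the partitions of an $m$-element set. Therefore
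\begin{equation}\label{mL}
\mathfrak m_L(f)=\sum_\Pi p_\Pi^L\,L^{-|\Pi|}\sum_{\bm y\in\T_L^\Pi}f_\Pi(\bm y).
\end{equation}
The Dirichlet form is $\mathcal E_L(f,g)=\sum_ec_e\nabla_ef\,\nabla_eg$. If the edge $e$ moves a particle from $z$ to $z+1$, and these sites hold $a$ and $b$ other particles, then
\begin{equation}\label{cond}
c_e=\frac{L^2}{d\,\alpha_L^{(n)}}\,d^{(a+1)}d^{(b+1)}\prod_{v\ne z,z+1}d^{(\eta_v)}.
\end{equation}
Below, $\bm e_B$ is the unit vector of the coordinate $y_B$.

\begin{lem}\label{lem:coercive}
For every $\Pi$ and every $f:\T_L^n\to\R$,
\begin{equation}\label{coercive}
\mathcal D_\Pi(f_\Pi):=L^{2-|\Pi|}\sum_{B\in\Pi}\sum_{\bm y}\big(f_\Pi(\bm y+\bm e_B)-f_\Pi(\bm y)\big)^2\le C\,\mathcal E_L(f,f).
\end{equation}
Consequently, $\|P_t^Lf\|_\infty\le C_t\,\mathfrak m_L(|f|)$ for $t>0$, uniformly in $L$.
\end{lem}

\begin{proof}
Move the particles of $B$ from $y_B$ to $y_B+1$ one at a time. At most $|\Pi|-1$ other sites are occupied. So \eqref{cond} and $d\asymp1/L$ give $c_e\ge L^{2-|\Pi|}/C$ on this path. The path has at most $n$ edges, and for given $\Pi$ and $B$ an edge determines $\bm y$. This proves \eqref{coercive}.

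On a discrete torus of dimension at most $n$ with the uniform probability measure, the Nash inequality
\[
\|v\|_2^{2+4/n}\le C\big(\mathcal D_\Pi(v)+\|v\|_2^2\big)\|v\|_1^{4/n}
\]
holds uniformly in $L$. By \eqref{mL} and \eqref{coercive}, the same inequality holds for $(\mathcal E_L,\mathfrak m_L)$. Such an inequality implies $\|P_t^L\|_{L^1\to L^\infty}\le Ce^tt^{-n/2}$ \cite[Theorem 2.1]{CKS87}.
\end{proof}

For $n=2$, the set in \eqref{near} has $\mathfrak m_L$-measure at most $2\delta$. So Lemma \ref{lem:coercive} proves \eqref{near}.

\begin{lem}\label{lem:consistent}
Let $u:\T_L^n\to\R$ and $\phi\in C^\infty(\T^n)$ be symmetric. Then
\begin{align*}
\mathcal E_L(u,\phi)={}&\sum_\Pi p_\Pi^LL^{1-|\Pi|}\sum_{B\in\Pi}\sum_{\bm y}\big(u_\Pi(\bm y+\bm e_B)-u_\Pi(\bm y)\big)\,\partial_B\phi_\Pi(\bm y/L)\\
&+O_\phi\big(L^{-1/2}\mathcal E_L(u,u)^{1/2}\big).
\end{align*}
\end{lem}

\begin{proof}
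Consider an edge moving a particle from $z$ to $z+1$. Let $B$ be the set of particles on these two sites, and group the other particles by their site. This defines a partition $\Pi\ni B$ and positions $\bm y$ with $y_B=z$. The vector $\bm y$ is \emph{admissible}: its coordinates are distinct and none of them equals $y_B+1$.

For symmetric $f$, let $f^b$ be its value when $b$ particles of $B$ are at $z+1$ and the rest of $B$ is at $z$. With $a+b=|B|-1$, there are $|B|!/(a!\,b!)$ edges leading from $b$ to $b+1$. Since $d^{(j)}=d\,(j-1)!\,(1+O(1/L))$ for $1\le j\le n$, formula \eqref{cond} gives
\[
\mathcal E_L(u,\phi)=\sum_\Pi p_\Pi^LL^{2-|\Pi|}\sum_{B\in\Pi}\ \sum_{\bm y\text{ admissible}}|B|\sum_{b=0}^{|B|-1}\big(1+O(\tfrac1L)\big)(u^{b+1}-u^b)(\phi^{b+1}-\phi^b).
\]
By symmetry, the derivatives $\partial_i\phi$, $i\in B$, are equal wherever the coordinates in $B$ coincide. Thus
\[
\phi^{b+1}-\phi^b=\frac{\partial_B\phi_\Pi(\bm y/L)}{|B|\,L}+O(L^{-2}).
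\]
The main term does not depend on $b$, so the sum over $b$ telescopes to $u_\Pi(\bm y+\bm e_B)-u_\Pi(\bm y)$. By the Cauchy--Schwarz inequality, the error terms contribute $O(L^{-1})\,\mathcal E_L(u,u)^{1/2}$.

A fraction $O(1/L)$ of the vectors $\bm y$ is not admissible. By \eqref{coercive} and the Cauchy--Schwarz inequality, adding them to the sum costs $O(L^{-1/2})\,\mathcal E_L(u,u)^{1/2}$.
\end{proof}

\subsection{Convergence of the Resolvents}

Let $\mathcal H$ be the set of families $(u_\Pi)$, $u_\Pi\in H^1(\T^\Pi)$, with the following property. Whenever $\Pi'$ arises from $\Pi$ by merging two blocks $B$ and $B'$, the trace of $u_\Pi$ on $\{y_B=y_{B'}\}$ is $u_{\Pi'}$. This is a closed subspace of $\bigoplus_\Pi H^1(\T^\Pi)$. The measures that make up $\mathfrak m$ are mutually singular, so $\mathcal H\subset L^2(\mathfrak m)$. By Lemma \ref{lem:density}, $\mathcal H$ is the domain of the closure of \eqref{form}.

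\begin{proof}[Proof of \eqref{npoint} for $0<\alpha<\infty$]
Let $g\in C(\T^n)$ be symmetric, and put
\[
u^L:=(1-\mathcal L_n)^{-1}g,\qquad v:=\int_0^\infty e^{-s}P_s^{\alpha,n}g\,ds.
\]
Both functions are symmetric, and $v$ is continuous. Also $\|u^L\|_\infty\le\|g\|_\infty$ and $\mathcal E_L(u^L,u^L)\le\|g\|_\infty^2$.

The hyperplanes $x_i\in L^{-1}\Z$ and $x_i-x_j\in L^{-1}\Z$ cut $\T^n$ into simplices. Extend $u^L$ affinely on each simplex. This interpolation commutes with $f\mapsto f_\Pi$. On each simplex, every partial derivative is a difference quotient along a lattice edge. By \eqref{coercive}, the interpolants are therefore bounded in $\mathcal H$. Along a subsequence they converge to some symmetric $u\in\mathcal H$, weakly in $\mathcal H$ and strongly in each $L^2(\T^\Pi)$. Again by \eqref{coercive}, the piecewise constant extension of $u^L_\Pi$ has the same $L^2$ limit.

For smooth symmetric $\phi$ we have $\mathfrak m_L(u^L\phi)+\mathcal E_L(u^L,\phi)=\mathfrak m_L(g\phi)$. Use \eqref{mL} and Lemma \ref{lem:consistent}, sum by parts in $\bm y$, and pass to the limit. This gives
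\[
\mathfrak m(u\phi)+\mathcal E(u,\phi)=\mathfrak m(g\phi).
\]
Since $u$ and $g$ are symmetric, the identity extends to all smooth $\phi$. By Lemma \ref{lem:density}, $u=v$ in $L^2(\mathfrak m)$. Hence $\mathfrak m_L(|u^L-v|)\to0$ along the full sequence.

To obtain uniform convergence, use $\|\mathcal L_nu^L\|_\infty\le2\|g\|_\infty$ and Lemma \ref{lem:coercive}. For $s>0$, with suprema over $\T_L^n$,
\[
\|u^L-v\|_\infty\le2s\|g\|_\infty+C_s\,\mathfrak m_L(|u^L-v|)+\|P_s^Lv-v\|_\infty.
\]
Let $L\to\infty$ and then $s\to0$. The last term vanishes by \eqref{aldous} with $N=n$. Thus the resolvents converge uniformly on continuous symmetric functions. By the Trotter--Kurtz theorem \cite[Theorem 1.6.1]{EK86}, so do the semigroups.
\end{proof}

\subsection{From Finitely Many Particles to the Mass Distribution}

\begin{proof}[Proof of Theorem \ref{thm1}]
Tightness was proved in Section \ref{sec2}.

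Let $\alpha=\infty$. By Lemmas \ref{lem:sample} and \ref{lem:two},
\[
\int_0^t\E Q(\eta(s))\,ds\le\frac tN+\Big(\frac1{dL}+\frac1L\Big)(t+1)\to0.
\]
By \eqref{mart}, every limit point is a weak solution of the heat equation started from $\nu$. Such a solution is unique.

Let $\alpha<\infty$, and let $F(\nu):=\langle\nu^{\otimes n},f\rangle$ with $f$ continuous and symmetric. Sampling $n$ particles with and without replacement differ by at most $n^2/N$ in total variation. So Lemma \ref{lem:sample}, \eqref{npoint} and \eqref{moments} give
\[
\sup_{\eta\in\Omega_N}\big|\E_\eta F(\pi_t)-\E_{\pi(\eta)}F(\nu_t^\alpha)\big|\to0.
\]
These functions $F$ are dense in $C(\mathcal P)$, so the same holds for every $F\in C(\mathcal P)$. The Markov property of $\eta(t)$ and the Feller property of $\nu_t^\alpha$ then give convergence of the finite-dimensional laws.

For \eqref{atoms}, let $\psi_\delta(u,v):=(1-\dist(u,v)/\delta)_+$. By Lemma \ref{lem:sample}, the nonnegative variable $\langle\pi_t^{\otimes2},\psi_\delta\rangle-Q(\eta(t))$ has mean at most the maximum in \eqref{near}. For fixed $\delta$, $\langle\pi_t^{\otimes2},\psi_\delta\rangle$ converges jointly with the path to $\langle(\nu_t^\alpha)^{\otimes2},\psi_\delta\rangle$. This last quantity decreases to $\sum_u\nu_t^\alpha(\{u\})^2$ as $\delta\to0$, and \eqref{atoms} follows.
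\end{proof}

\appendix

\section{Domain of the Sticky Dirichlet Form}\label{secA}

\begin{lem}\label{lem:density}
The space $C^\infty(\T^n)$ is dense in $\mathcal H$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be its closure. Let $\mathcal H_k$ consist of the $u\in\mathcal H$ with $u_\Pi=0$ whenever $|\Pi|<k$. Then $\mathcal H_1=\mathcal H$ and $\mathcal H_{n+1}=\{0\}$. So it suffices to show that $\mathcal H_k\subset\mathcal C+\mathcal H_{k+1}$.

Fix $\Pi$ with $k$ blocks, and let $O_\Pi\subset\T^\Pi$ be the open set on which all coordinates are distinct. For $v\in C_c^\infty(O_\Pi)$ and $B\ne B'$, the one-dimensional Hardy inequality in the variable $y_B$ gives
\begin{equation}\label{hardy}
\int\frac{v^2}{\dist(y_B,y_{B'})^2}\le C\int|\nabla v|^2.
\end{equation}
Let $s(u):=\sin^2(\pi u)$, and let $\theta$ be smooth with $\theta(0)=1$ and $\theta=0$ on $[1,\infty)$. Call $r_B:=\min B$ the representative of $B$. Define
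\[
E_\Pi v(\bm x):=v\big((x_{r_B})_{B\in\Pi}\big)\prod_{B\in\Pi}\ \prod_{B'\in\Pi\setminus\{B\}}\ \prod_{i\in B}\theta\bigg(\frac{s(x_i-x_{r_B})}{s(x_{r_{B'}}-x_{r_B})}\bigg).
\]
This function is smooth, since $v$ vanishes near the zeros of the denominators. Also $(E_\Pi v)_\Pi=v$.

For another partition $\Pi'$, the restriction $(E_\Pi v)_{\Pi'}$ vanishes unless $\Pi'$ separates every $i\in B$ from every $r_{B'}$ with $B'\ne B$. If $|\Pi'|\le k$, this forces $\Pi'=\Pi$. When the restriction does not vanish, the representatives are distinct coordinates of $\T^{\Pi'}$. Since $|s'|\le C\sqrt s$, we have
\[
|\nabla E_\Pi v|\le C|\nabla v|+C|v|\sum_{B\ne B'}\frac1{\dist(x_{r_B},x_{r_{B'}})},
\]
where $v$ and $\nabla v$ are evaluated at the representatives. By \eqref{hardy}, $\|E_\Pi v\|_{\mathcal H}\le C\|v\|_{H^1}$. Hence $E_\Pi$ extends to a bounded map $H_0^1(O_\Pi)\to\mathcal C$ with the same restriction properties.

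Now let $u\in\mathcal H_k$ and $|\Pi|=k$. All traces of $u_\Pi$ on the sets $\{y_B=y_{B'}\}$ vanish, so $u_\Pi\in H_0^1(O_\Pi)$. Therefore $u-\sum_{|\Pi|=k}E_\Pi u_\Pi\in\mathcal H_{k+1}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ald78} D. Aldous, Stopping times and tightness, \emph{Ann. Probab.} 6 (1978).
\bibitem{Arr79} R. Arratia, \emph{Coalescing Brownian motions on the line}, Ph.D. thesis, University of Wisconsin, 1979.
\bibitem{ACR21} M. Ayala, G. Carinci, F. Redig, Condensation of SIP particles and sticky Brownian motion, \emph{J. Stat. Phys.} 183 (2021).
\bibitem{BDG17} A. Bianchi, S. Dommers, C. Giardin\`a, Metastability in the reversible inclusion process, \emph{Electron. J. Probab.} 22 (2017).
\bibitem{CCG14} J. Cao, P. Chleboun, S. Grosskinsky, Dynamics of condensation in the totally asymmetric inclusion process, \emph{J. Stat. Phys.} 155 (2014).
\bibitem{CGR20} G. Carinci, C. Giardin\`a, F. Redig, Exact formulas for two interacting particles and applications in particle systems with duality, \emph{Ann. Appl. Probab.} 30 (2020).
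\bibitem{CGR21} G. Carinci, C. Giardin\`a, F. Redig, Consistent particle systems and duality, \emph{Electron. J. Probab.} 26 (2021).
\bibitem{CKS87} E. Carlen, S. Kusuoka, D. Stroock, Upper bounds for symmetric Markov transition functions, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987).
\bibitem{CGG24} P. Chleboun, S. Gabriel, S. Grosskinsky, Size-biased diffusion limits and the inclusion process, arXiv:2304.09722.
\bibitem{EK86} S. Ethier, T. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{EK94} S. Ethier, T. Kurtz, Convergence to Fleming--Viot processes in the weak atomic topology, \emph{Stochastic Process. Appl.} 54 (1994).
\bibitem{Gab26} S. Gabriel, Equilibrium fluctuations of the weakly asymmetric inclusion process, arXiv:2608.29957.
\bibitem{GKR07} C. Giardin\`a, J. Kurchan, F. Redig, Duality and exact correlations for a model of heat conduction, \emph{J. Math. Phys.} 48 (2007).
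\bibitem{GRV11} S. Grosskinsky, F. Redig, K. Vafayi, Condensation in the inclusion process and related models, \emph{J. Stat. Phys.} 142 (2011).
\bibitem{GRV13} S. Grosskinsky, F. Redig, K. Vafayi, Dynamics of condensation in the symmetric inclusion process, \emph{Electron. J. Probab.} 18 (2013).
\bibitem{JCG20} W. Jatuviriyapornchai, P. Chleboun, S. Grosskinsky, Structure of the condensed phase in the inclusion process, \emph{J. Stat. Phys.} 178 (2020).
\bibitem{KL26} S. Kim, C. Landim, Convergence of the condensing symmetric inclusion process on the torus in the thermodynamical limit to coalescing Brownian motions, arXiv:2605.00542.
\bibitem{KSau24} S. Kim, F. Sau, One- and two-particle spectral gap identities for the symmetric inclusion process and related models, arXiv:2412.01489.
\bibitem{KS21} S. Kim, I. Seo, Condensation and metastable behavior of non-reversible inclusion processes, \emph{Comm. Math. Phys.} 382 (2021).
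\bibitem{LR04a} Y. Le Jan, O. Raimond, Flows, coalescence and noise, \emph{Ann. Probab.} 32 (2004).
\bibitem{LR04b} Y. Le Jan, O. Raimond, Sticky flows on the circle and their noises, \emph{Probab. Theory Related Fields} 129 (2004); see also arXiv:math/0211387.
\bibitem{OR15} A. Opoku, F. Redig, Coupling and hydrodynamic limit for the inclusion process, \emph{J. Stat. Phys.} 160 (2015).
\end{thebibliography}

\end{document}
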